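# An elementary proof of the functional Breuer–Major theorem under finite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the functional Breuer–Major theorem for square-integrable functions, in the full form stated by Ben Hariz, which covers both short and long memory. Tightness is proved from scratch. The tools are the covariance formula for Hermite polynomials, the Cauchy–Schwarz inequality, Newton's identity of degree four, and an induction on powers of two. No moment inequality or maximal inequality is quoted.

## 1. Introduction

Let $(X_i)_{i\ge0}$ be a centered stationary Gaussian sequence with $\mathbb E X_iX_j=r(i-j)$ and $r(0)=1$. Let $\gamma$ be the standard Gaussian measure and $H_k$ the monic Hermite polynomials. Norms of functions on $\mathbb R$ are taken with respect to $\gamma$. Write
$$
S_n(f)=\sum_{i=1}^n f(X_i),\qquad M_n(f)=\max_{0\le k\le n}|S_k(f)|.
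$$
The arrow $\Rightarrow$ denotes convergence in law in $D[0,1]$ with the uniform topology.

**Theorem** ([BH26, Theorem 1]). *Let $G=\sum_{k\ge0}\frac{c_k}{k!}H_k\in L^2(\gamma)$ have Hermite rank $m=\min\{k\ge1:c_k\neq0\}$. Suppose that $\sum_{i\in\mathbb Z}|r(i)|^{m^*}<\infty$ for some integer $m^*\ge m$. Put*
$$
G^{m^*}=\sum_{k\ge m^*}\frac{c_k}{k!}H_k,\qquad 
\sigma^2=\sum_{k\ge m^*}\frac{c_k^2}{k!}\sum_{i\in\mathbb Z}r(i)^k .
$$

*(i) We have*
$$
S_{\lfloor nt\rfloor}(G)=\lfloor nt\rfloor c_0+\sum_{k=m}^{m^*-1}\frac{c_k}{k!}S_{\lfloor nt\rfloor}(H_k)+S_{\lfloor nt\rfloor}(G^{m^*}),
$$
*and $n^{-1/2}S_{\lfloor n\cdot\rfloor}(G^{m^*})\Rightarrow\sigma W$. Here $W$ is a standard Brownian motion, and $\sigma=0$ is allowed.*

*(ii) If $\sum_i|r(i)|^m<\infty$, then $n^{-1/2}S_{\lfloor n\cdot\rfloor}(G-c_0)\Rightarrow\sigma(G)W$, where $\sigma^2(G)=\sum_{i\in\mathbb Z}\operatorname{Cov}(G(X_0),G(X_{|i|}))$.*

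*(iii) If $r(n)\sim n^{-\alpha}L(n)$, with $L$ slowly varying and $0<m\alpha<1$, then*
$$
d_{n,m}^{-1}S_{\lfloor n\cdot\rfloor}(G-c_0)\Rightarrow\frac{c_m}{m!}Y_m .
$$
*Here $d_{n,m}^2=\operatorname{Var}S_n(H_m)$, and $Y_m$ is the Hermite process of order $m$ and index $1-m\alpha/2$, with $\mathbb EY_m(1)^2=1$.*

### Previous results

Convergence of the finite-dimensional distributions is classical [BM83, DM79, T79]. The difficulty is tightness in (i) and (ii).

Chambers and Slud [CS89] and Ben Hariz [BH02] proved tightness under extra conditions on the Hermite coefficients. Nourdin and Nualart [NN20] proved it for $G\in L^p(\gamma)$ with $p>2$, using Meyer's inequalities. Mansanarez, Poly and Zheng [MPZ26] treated $G\in L^2(\gamma)$ when the sequence, or an arithmetic subsequence of it, is non-deterministic.

I know of two proofs without extra assumptions.

* **Milesis and Zheng [MZ26]** prove an $L^2$ maximal inequality. They use a rank-preserving truncation, diagram estimates with a mixed-rank refinement, a chaos decomposition of the squared truncation, hypercontractivity, and a maximal lemma for adjacent blocks. They then restore the discarded terms and deduce the limit theorem by polynomial approximation.
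* **Ben Hariz [BH26]** starts from two maximal inequalities of Ben Hariz and Bouzebda [BB25], one of Rosenthal type and one for Hermite polynomials. He truncates $G$, expands the truncation again, and estimates separately the low-order chaoses that the truncation creates.

### What is new

The contribution of this paper is a simpler proof. It rests on three observations.

1. **The Hermite rank need not be repaired after truncation.** For sums of length $n$, an $L^1$ norm of order $n^{-1/2}$ is as good as Hermite rank $m$ (Lemma 1). This one estimate handles the truncation, its square, and the difference of two truncations.
2. **Conditioning replaces diagrams.** Four weakly correlated Gaussian variables become independent once we condition on one shared variable per pair. Cauchy–Schwarz then bounds the expected product by $L^2$ quantities (Lemma 2).
3. **The maximum is handled by a single induction**, in which blocks of length $n$ are truncated at height $\sqrt n$ (Proposition 4).

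The proof uses no diagram formula, hypercontractivity, Malliavin calculus or polynomial approximation. It also gives the $L^2$ maximal inequality of [MZ26] in a few more lines (Section 6).

Several ingredients have earlier sources. Truncation at height $\sqrt n$, fourth moments, and bounds on the low Hermite coefficients of the discarded tail appear in [BH26, MZ26]. Splitting into subsequences is used in [MPZ26, MZ26]. Bounds on sums over distinct indices, obtained through diagrams, go back to Taqqu [T77]; see also [BS13]. The iterated Cauchy–Schwarz inequality in Lemma 2 is a case of Finner's inequality [F92]. Bisection is a classical route to maximal inequalities [M76], and truncation that depends on the scale is familiar from chaining with brackets [O87].

### Quoted results

As in the earlier proofs, we quote the classical finite-dimensional limit theorems and the standard criterion for weak convergence. Let $L^2_m$ be the space of $g\in L^2(\gamma)$ orthogonal to $H_0,\dots,H_{m-1}$.

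**(A)** [BM83] If $m\ge1$, $g=\sum_{k\ge m}\frac{a_k}{k!}H_k\in L^2_m$ and $\sum_i|r(i)|^m<\infty$, then the finite-dimensional distributions of $n^{-1/2}S_{\lfloor n\cdot\rfloor}(g)$ converge to those of $\tau W$. Here $\tau^2=\sum_{k\ge m}\frac{a_k^2}{k!}\sum_i r(i)^k\in[0,\infty)$.

**(B)** [DM79, T79] Under the hypothesis on $r$ in (iii), the finite-dimensional distributions of $d_{n,m}^{-1}S_{\lfloor n\cdot\rfloor}(H_m)$ converge to those of the continuous process $Y_m$.

**(C)** [VW96, Theorems 1.5.4 and 1.5.7] Let $\omega(x,\delta)=\sup_{|t-s|\le\delta}|x(t)-x(s)|$. Suppose that the finite-dimensional distributions of processes $Z_n$ in $D[0,1]$ converge to those of a continuous process $Z$, and that
$$
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\mathbb P(\omega(Z_n,\delta)>\varepsilon)=0\quad\text{for every }\varepsilon>0 .
$$
Then $Z_n\Rightarrow Z$.

Each of our processes $Z_n$ takes values in a finite-dimensional space of step functions, so it is measurable for the uniform topology.

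## 2. Two Gaussian inequalities

Fix an integer $m\ge1$. Let $h_k=H_k/\sqrt{k!}$ and $\hat f(k)=\int fh_k\,d\gamma$. If $U,V$ are jointly Gaussian standard normal variables with correlation $\rho$, then $\mathbb E\,h_k(U)h_l(V)=\rho^k\mathbf 1_{\{k=l\}}$. Hence, for $f\in L^2(\gamma)$,
$$
\mathbb E f(U)f(V)=\sum_{k\ge0}\hat f(k)^2\rho^k. \tag{1}
$$
For $0\le s\le1$ define, with $0^0=1$,
$$
[f]_s=\Big(\sum_{k\ge0}\hat f(k)^2s^k\Big)^{1/2}.
$$
This is a seminorm in $f$, it is nondecreasing in $s$, and $[f]_1=\|f\|_2$. By (1), $|\mathbb Ef(U)f(V)|\le[f]_{|\rho|}^2$. Also,
$$
[g]_s^2\le s^m\|g\|_2^2\qquad\text{for } g\in L^2_m. \tag{2}
$$
The first lemma says that every function satisfies a bound like (2), up to an error controlled by its $L^1$ norm.

**Lemma 1.** *There is a constant $C_m$ such that, for all $f\in L^2(\gamma)$ and $s\in[0,1]$,*
$$
[f]_s^2\le C_m\big(s^m\|f\|_2^2+\|f\|_1^2\big).
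$$

*Proof.* For every $k$ we have the pointwise bound
$$
s^{k/2}|h_k|\le 1+s^{m/2}|h_k|^m .
$$
For $k=0$ this is trivial. For $k\ge1$ it follows from $t\le1+t^m$ with $t=s^{1/2}|h_k|$. Multiply by $|f|$, integrate, and use Cauchy–Schwarz:
$$
s^{k/2}|\hat f(k)|\le\|f\|_1+s^{m/2}\,\|h_k^m\|_2\,\|f\|_2 .
$$
Square this and sum over $k<m$. The terms with $k\ge m$ contribute at most $s^m\|f\|_2^2$ to $[f]_s^2$. ∎

**Lemma 2.** *Let $U_1,\dots,U_4$ be jointly Gaussian standard normal variables with correlations $\rho_{ab}$. Suppose that $s_a:=\sum_{b\ne a}|\rho_{ab}|\le1$ for each $a$. Then, for every bounded measurable $f$,*
$$
\Big|\mathbb E\prod_{a=1}^4f(U_a)\Big|\le\prod_{a=1}^4[f]_{s_a}.
$$

*Proof.* Take ten independent standard normal variables: one variable $\eta_a$ for each index, and one variable $\xi_{ab}=\xi_{ba}$ for each pair $a\ne b$. Choose signs $\epsilon_{ab}$ with $\epsilon_{ab}\epsilon_{ba}|\rho_{ab}|=\rho_{ab}$. Comparing covariances, we may assume that
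$$
U_a=\sum_{b\ne a}\epsilon_{ab}\sqrt{|\rho_{ab}|}\;\xi_{ab}+\sqrt{1-s_a}\;\eta_a .
$$
Given $\xi=(\xi_{ab})$, the $U_a$ are independent. Thus
$$
\mathbb E\prod_a f(U_a)=\mathbb E\prod_aF_a,\qquad\text{where } F_a=\mathbb E[f(U_a)\mid\xi].
$$

The variable $\xi_{ab}$ occurs only in the two factors $F_a$ and $F_b$. Integrate $\prod_a|F_a|$ over the six variables $\xi_{ab}$, one at a time. At each step, Cauchy–Schwarz replaces the two factors containing that variable by their $L^2$ norms in that variable. After six steps we obtain
$$
\mathbb E\prod_a|F_a|\le\prod_a(\mathbb EF_a^2)^{1/2}.
$$

Finally, let $U_a'$ be $U_a$ with $\eta_a$ replaced by an independent copy. The correlation of $U_a$ and $U_a'$ is $s_a$, so (1) gives $\mathbb EF_a^2=\mathbb Ef(U_a)f(U_a')=[f]_{s_a}^2$. ∎

## 3. The fourth moment

Sections 3 and 4 do not need stationarity. Fix $R\ge1$. Call a Gaussian vector $(X_1,\dots,X_n)$ with standard normal coordinates *admissible* if its correlations $r_{ij}$ satisfy
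$$
|r_{ij}|\le\tfrac13\quad(i\ne j),\qquad\quad \sum_{j=1}^n|r_{ij}|^m\le R\quad(1\le i\le n).
$$

**Lemma 3.** *Let $(X_1,\dots,X_n)$ be admissible, and let $f\in L^2(\gamma)$ satisfy*
$$
[f]_s^2\le A\,(s^m+1/n)\qquad\text{for all }s\in[0,1]. \tag{3}
$$

*(a) We have $\mathbb ES_n(f)^2\le A(R+1)\,n$.*

*(b) If also $|f|\le\sqrt n$, then $\mathbb ES_n(f)^4\le Cn^2$, where $C$ depends only on $A$, $m$ and $R$.*

*Proof.* (a) By (1) and (3), $\mathbb ES_n(f)^2\le\sum_{i,j}[f]^2_{|r_{ij}|}\le A(R+1)n$.

(b) Put $y_i=f(X_i)$ and
$$
S=\sum_iy_i,\qquad Q=\sum_iy_i^2,\qquad D=24\sum_{i<j<k<l}y_iy_jy_ky_l .
$$
Newton's identity of degree four reads
$$
D=S^4-6S^2Q+3Q^2+8S\sum_iy_i^3-6\sum_iy_i^4 .
$$
We have $\sum y_i^4\le Q^2$ and $8|S\sum y_i^3|\le 8|S|Q^{3/2}\le4S^2Q+4Q^2$. Therefore
$$
S^4\le D+10S^2Q+7Q^2\le D+\tfrac12S^4+57Q^2 ,
$$
and so $S^4\le2D+114\,Q^2$. It remains to bound $\mathbb EQ^2$ and $\mathbb ED$.

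*The term $Q$.* The function $u=f^2/\sqrt n$ satisfies $0\le u\le|f|$, and (3) with $s=1$ gives $\|f\|_2^2\le2A$. Hence $\|u\|_2^2\le2A$ and $\|u\|_1\le2A/\sqrt n$. By Lemma 1, $u$ satisfies (3) with a constant depending only on $A$ and $m$. Part (a) now gives
$$
\mathbb EQ^2=n\,\mathbb ES_n(u)^2\le Cn^2 .
$$

*The term $D$.* Define symmetric weights by $w_{ij}=[f]^2_{3|r_{ij}|}$ for $i\ne j$, and $w_{ii}=0$. By (3),
$$
\sum_{j=1}^nw_{ij}\le B:=A(3^mR+1)\qquad\text{for every } i .
$$
Fix a set $I$ of four indices, and put $v_a=\max_{b\in I}w_{ab}$ for $a\in I$. For each $a\in I$,
$$
\sum_{b\in I\setminus\{a\}}|r_{ab}|\le3\max_{b\in I\setminus\{a\}}|r_{ab}|\le1 .
$$
So Lemma 2 and the monotonicity of $[f]_s$ in $s$ give $|\mathbb E\prod_{a\in I}y_a|\le\prod_{a\in I}v_a^{1/2}$.

Name the elements of $I$ as $i,j,k,l$, in such a way that $w_{ij}$ is the largest of the six weights and $v_k\le v_l$. Then $v_i=v_j=w_{ij}$, and hence
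$$
|\mathbb E\,y_iy_jy_ky_l|\le w_{ij}\,v_l\le w_{ij}\,(w_{il}+w_{jl}+w_{kl}).
$$
Sum the right side over all $(i,j,k,l)\in\{1,\dots,n\}^4$: first over $l$, then over $j$, then over $i$ and $k$. The total is at most $3B^2n^2$. Thus $|\mathbb ED|\le72B^2n^2$. ∎

## 4. The maximum

For a vector of length $2n$, let $M_n'(f)$ denote $M_n(f)$ computed from the second half $X_{n+1},\dots,X_{2n}$. Then
$$
M_{2n}(f)\le\max\{M_n(f),M_n'(f)\}+|S_n(f)|. \tag{4}
$$

**Proposition 4.** *Let $g\in L^2_m$ with $\|g\|_2\le1$, and put $g_n=g\,\mathbf 1_{\{|g|\le\sqrt n\}}$. There is a constant $K=K(m,R)$ such that, for every $n\in\{1,2,4,\dots\}$ and every admissible vector of length $n$,*
$$
\|M_n(g_n)\|_4\le K\sqrt n .
$$

*Proof.* Any function $b$ with $|b|\le|g|\mathbf 1_{\{|g|>\sqrt n\}}$ has $\|b\|_2\le1$ and $\|b\|_1\le n^{-1/2}$. By Lemma 1,
$$
[b]_s^2\le C_m(s^m+1/n). \tag{5}
$$
This applies to $g-g_n$ and to $\Delta_n:=|g_{2n}-g_n|$.

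Take $A=2+2C_m$. By (2), (5) and the inequality $[g_n]_s\le[g]_s+[g-g_n]_s$, the function $g_n$ satisfies (3). By (5), $\Delta_n$ satisfies (3) with $2n$ in place of $n$. Moreover $|g_n|\le\sqrt n$ and $\Delta_n\le\sqrt{2n}$. So, for every admissible vector of length $2n$, Lemma 3(b) gives
$$
\|S_n(g_n)\|_4+\|S_{2n}(\Delta_n)\|_4\le C_0\sqrt n,\qquad C_0=C_0(m,R).
$$

Choose $K\ge1$ with $2^{1/4}K+C_0\le2^{1/2}K$. The claim holds for $n=1$ because $|g_1|\le1$. Assume it for $n$, and take an admissible vector of length $2n$. Both of its halves are admissible. By (4),
$$
\begin{aligned}
M_{2n}(g_{2n})&\le M_{2n}(g_n)+S_{2n}(\Delta_n)\\
&\le\max\{M_n(g_n),M_n'(g_n)\}+|S_n(g_n)|+S_{2n}(\Delta_n).
\end{aligned}
$$
Since $\max\{x,y\}^4\le x^4+y^4$, it follows that
$$
\|M_{2n}(g_{2n})\|_4\le2^{1/4}K\sqrt n+C_0\sqrt n\le K\sqrt{2n}. \qquad ∎
$$

## 5. Proof of the Theorem

We return to the stationary sequence. From now on, constants $C$ may depend on $r$, $G$ and $m^*$.

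Let $Z_n(t)=S_{\lfloor nt\rfloor}(g)/b_n$ with $b_n>0$. Fix $0<\delta<1$ and put $\ell=\lceil n\delta\rceil$. Cover $[0,n]$ by $\lceil1/\delta\rceil\le 2/\delta$ consecutive blocks of length $\ell$. If $|t-s|\le\delta$, then $\lfloor ns\rfloor$ and $\lfloor nt\rfloor$ lie in the same block or in adjacent blocks. By stationarity,
$$
\mathbb P\big(\omega(Z_n,\delta)>3\varepsilon\big)\le\frac2\delta\,\mathbb P\big(M_\ell(g)>\varepsilon b_n\big). \tag{6}
$$

### Parts (i) and (ii)

The decomposition in (i) is the Hermite expansion of $G$, summed along the sequence.

Let $g=G^{m^*}\in L^2_{m^*}$. After scaling, we may assume $\|g\|_2\le1$. We use Sections 2–4 with $m^*$ in place of $m$ and with $R=\sum_i|r(i)|^{m^*}$. We claim that
$$
\limsup_{n\to\infty}\mathbb P\big(M_n(g)>\lambda\sqrt n\big)\le C\lambda^{-4}\qquad\text{for all }\lambda>0. \tag{7}
$$

First suppose that $|r(i)|\le1/3$ for $i\neq0$. Let $N$ be the power of two with $n\le N<2n$. Unless $|g(X_i)|>\sqrt N$ for some $i\le N$, we have $M_n(g)\le M_N(g_N)$. Proposition 4 and Markov's inequality give
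$$
\mathbb P\big(M_n(g)>\lambda\sqrt n\big)\le N\gamma(g^2>N)+4K^4\lambda^{-4}.
$$
The first term is at most $\int_{\{g^2>N\}}g^2\,d\gamma$, which tends to $0$. This proves (7) in this case.

In general $r(i)\to0$, so there is an integer $q$ with $|r(i)|\le1/3$ for $|i|\ge q$. Split $(X_i)_{i\ge1}$ into its $q$ residue classes modulo $q$. Each is a stationary sequence covered by the first case, and $M_n(g)$ is at most the sum of the $q$ corresponding maxima over $n$ terms. A union bound gives (7) with $C=4K^4q^5$.

Now take $b_n=\sqrt n$ in (6). For $n\ge1/\delta$ we have $\ell\le2n\delta$, so $\varepsilon\sqrt n\ge\varepsilon(2\delta)^{-1/2}\sqrt\ell$. By (7),
$$
\limsup_{n\to\infty}\mathbb P\big(\omega(Z_n,\delta)>3\varepsilon\big)\le 8C\varepsilon^{-4}\delta .
$$
This tends to $0$ with $\delta$. Together with (A) and (C), it proves (i).

Part (ii) is the case $m^*=m$. The two expressions for the variance agree by (1), since the double series converges absolutely.

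### Part (iii)

Here second moments suffice. Put
$$
g=G-c_0\in L^2_m,\qquad \beta=2-m\alpha>1,\qquad V_n^2=\sum_{i,j=1}^n|r(i-j)|^m .
$$
By (1), $d_{n,m}^2=m!\sum_{i,j=1}^nr(i-j)^m$. Karamata's theorem on sums of regularly varying sequences gives
$$
V_n^2\sim\frac{d_{n,m}^2}{m!}\sim\frac{2\,n^{\beta}L(n)^m}{\beta(\beta-1)} . \tag{8}
$$

*Finite-dimensional distributions.* The function $F=g-\frac{c_m}{m!}H_m$ lies in $L^2_{m+1}$. By (1) and (2),
$$
\max_{k\le n}\mathbb ES_k(F)^2\le\|F\|_2^2\sum_{i,j=1}^n|r(i-j)|^{m+1}=o(V_n^2),
$$
because $r(i)\to0$ and $n=o(V_n^2)$. By (B), the finite-dimensional distributions of $d_{n,m}^{-1}S_{\lfloor n\cdot\rfloor}(g)$ therefore converge to those of $\frac{c_m}{m!}Y_m$.

*Tightness.* By (1) and (2), $\|S_n(g)\|_2\le\|g\|_2V_n$. Taking $L^2$ norms in (4) gives
$$
\frac{\|M_{2n}(g)\|_2}{V_{2n}}\le\frac{\sqrt2\,V_n}{V_{2n}}\cdot\frac{\|M_n(g)\|_2}{V_n}+\|g\|_2 .
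$$
By (8), $\sqrt2\,V_n/V_{2n}\to2^{(1-\beta)/2}<1$. Hence $\|M_n(g)\|_2\le CV_n$ along powers of two. The bound extends to all $n$, since $M_n(g)$ and $V_n$ are nondecreasing in $n$ and $V_{2n}/V_n$ is bounded.

Take $b_n=d_{n,m}$ in (6). Chebyshev's inequality and (8) give
$$
\limsup_{n\to\infty}\mathbb P\big(\omega(Z_n,\delta)>3\varepsilon\big)\le\frac{C}{\delta\varepsilon^2}\lim_{n\to\infty}\frac{V_{\lceil n\delta\rceil}^2}{V_n^2}=C\varepsilon^{-2}\delta^{\beta-1}.
$$
This tends to $0$ with $\delta$, and (C) completes the proof. ∎

## 6. A by-product: the $L^2$ maximal inequality

The following inequality, which does not assume stationarity, is the main estimate of Milesis and Zheng [MZ26, Theorem 1.1, case $p=2$]. We did not need it above, but it follows quickly.

**Corollary 5.** *Let $X_1,\dots,X_n$ be jointly Gaussian standard normal variables with $\max_i\sum_j|r_{ij}|^m\le R$. Then, for every $g\in L^2_m$,*
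$$
\|M_n(g)\|_2\le C(m,R)\sqrt n\,\|g\|_2 .
$$

*Proof.* We may assume $\|g\|_2=1$. Suppose first that the vector is admissible and that $n$ is a power of two. Then
$$
M_n(g)\le M_n(g_n)+S_n(|g-g_n|).
$$
Proposition 4 bounds the first term, and (5) with Lemma 3(a) bounds the second. An admissible vector of any other length can be padded with independent standard normal variables up to the next power of two.

In general, each index $i$ has at most $3^m(R-1)$ indices $j\neq i$ with $|r_{ij}|>1/3$. Greedy colouring therefore splits the vector into at most $3^mR$ admissible subvectors. The maximum $M_n(g)$ is at most the sum of their maxima, each taken in the inherited order. ∎
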